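\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Real Milnor open books]{Real Milnor open books and\\ overtwisted
contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32S55, 53D10, 32S25, 14P25, 57R17}
\keywords{contact structures, open book decompositions, surface
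singularities, real algebraic cycles}

\begin{abstract}
A real analytic function $f:(\cS,0)\to(\C,0)$ with an isolated critical
point on a normal complex surface singularity defines an open book, hence a
contact structure, on the boundary of $\cS$. We determine the overtwisted
contact structures obtained in this way. They are those for which half of
the Euler class, pushed to the exceptional curve of a resolution and reduced
modulo 2, is the class of a real algebraic curve. It follows that a question
of Karadereli and \"Ozt\"urk, whether all overtwisted structures on a Milnor
fillable 3-manifold are real algebraic, has a positive answer exactly when
the resolution graph is a tree. It also follows that the structures realized
on a given singularity depend on its moduli, in contrast with the
holomorphic case.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\cS,0)$ be a germ of normal complex surface and let $M$ be its
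boundary. Caubel, N\'emethi and Popescu-Pampu \cite{CNP} proved that the
Milnor open books of all holomorphic functions with an isolated singularity
on $\cS$ carry the canonical contact structure of $M$. They also proved that,
up to contactomorphism, this structure depends only on the oriented manifold
$M$, and not on its \emph{Milnor filling} $\cS$.

Milnor \cite[\S 11]{M} attached an open book also to every \emph{real}
analytic germ $f:(\cS,0)\to(\C,0)$ which is a submersion outside $0$ and has
zeros outside $0$. We call it a \emph{real Milnor open book}. By Giroux
\cite{G}, it carries a contact structure, unique up to isotopy.

\begin{definition}
A positive cooriented contact structure on $M$ is \emph{realized on $\cS$}
if it is isotopic to one carried by a real Milnor open book of $\cS$.
\end{definition}

For a smooth germ $\cS$, the search for real Milnor open books goes back to
Milnor and Looijenga \cite{L}. Benedetti and Shiota \cite{BS} conjectured
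that all open books of the 3-sphere occur, and Bode \cite{B} constructed
large families. On singular surfaces, Pichon and Seade \cite{PS} studied the
germs $f\bar g$, with $f,g$ holomorphic, and raised the general realization
problem. Ishikawa's work \cite{I} shows that such germs lead to overtwisted
structures. Karadereli and \"Ozt\"urk \cite{KO} realized all but finitely
many of the overtwisted structures on the sphere with positive invariant
$d_3$. They asked \cite[Question 1.3]{KO} whether every overtwisted structure
on a Milnor fillable 3-manifold is real algebraic, which we understand as:
realized on a Milnor filling.

The answer involves the exceptional curve $E=\bigcup E_i$ of a good
resolution of $\cS$. The group $H_1(E;\Z)$ is the quotient of $H_1(M;\Z)$ by
its torsion. The Euler class $e(\xi)$ of a contact structure $\xi$ is even,
so the image of its Poincar\'e dual in $H_1(E;\Z)$ has a unique half. Let
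$$\kappa(\xi)\in H_1(E;\Z/2)$$
be the reduction of this half. Each Riemann surface $E_i$ is also a real
algebraic surface. We call a class in $H_1(E;\Z/2)$ \emph{algebraic} if it is
a sum of classes of real algebraic curves lying on the $E_i$.

\begin{theorem}\label{main}
Let $(\cS,0)$ be a germ of normal complex surface, and $\xi$ a contact
structure on its boundary.
\begin{enumerate}
\item If $\xi$ is realized on $\cS$, then $\kappa(\xi)$ is algebraic.
\item If $\xi$ is overtwisted and $\kappa(\xi)$ is algebraic, then $\xi$ is
realized on $\cS$.
\end{enumerate}
\end{theorem}

If the filling is allowed to vary, the condition becomes topological. Recall
that $M$ is a plumbed manifold, with one \emph{plumbing torus} for each edge
of the dual graph $\Gamma$ of $E$.

\begin{corollary}\label{top}
Let $\xi$ be an overtwisted contact structure on a Milnor fillable 3-manifold
$M$. Up to contactomorphism, $\xi$ is realized
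\begin{enumerate}
\item on \emph{some} Milnor filling of $M$ if and only if
$\langle e(\xi),T\rangle\equiv 0 \pmod 4$ for every plumbing torus $T$;
\item on \emph{every} Milnor filling of $M$ if and only if
$\langle e(\xi),S\rangle\equiv 0 \pmod 4$ for every $S\in H_2(M;\Z)$.
\end{enumerate}
In particular, each overtwisted structure on $M$ is realized on some filling
if and only if $\Gamma$ is a tree. All of them are realized on all fillings
if and only if $M$ is a rational homology sphere.
\end{corollary}

We add three comments.

\vspace{2mm}

\noindent (i)\ Part (1) of theorem \ref{main} restricts open books. For
instance, the boundary of a cusp singularity has open books which come from
no real analytic germ with an isolated critical point, on any filling. So the
analogue of the Benedetti--Shiota conjecture fails on singular surfaces. For
a smooth germ, or more generally for $b_1(M)=0$, the condition is empty.\\
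(ii)\ Real Milnor open books see the moduli of $\cS$. Every overtwisted
structure is realized on the cone $x^3+y^3+z^3=0$, but this is false on the
cone over a very general plane cubic (see \ref{cubic}).\\
(iii)\ The germs constructed in (2) are polynomials in finitely many
holomorphic functions and their conjugates. They are therefore restrictions
of real polynomial maps, for a suitable embedding of $\cS$.

\medskip

Section \ref{lutz} collects what we need about open books and Lutz twists. In
section \ref{obstruction} we prove part (1). There $\kappa(\xi)$ appears as
the part of a real analytic curve in $M$ on which an analytic function is
negative, and a parity count on a resolution shows that such a class is
algebraic.

The proof of part (2), in section \ref{construction}, builds on the method of
\cite{CNP}. As there, we start from a holomorphic function $s_0$ with a
prescribed ample divisor on the resolution, and we describe the boundary by a
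rug function $\rho=\sum|s_j|^2$ instead of a sphere. We take the $s_j$ in the
linear system of $s_0$. This lets us approximate smooth data on the
resolution by analytic functions on $\cS$. We then multiply $s_0$ by factors
which perform prescribed Lutz twists, and by a high power of $\rho$. The
latter absorbs the error terms, much as the weight $e^{-c|f|^2}$ does in
\cite[Theorem 3.9]{CNP}. The shape of our factors, a sum of squares minus a
function which changes sign, is borrowed from Akbulut and King \cite{AK}.

Corollary \ref{top} is proved in section \ref{fillings}. Section
\ref{remarks} says what remains open.

\section{Open books and Lutz twists}\label{lutz}

Let $M$ be a closed connected oriented 3-manifold. Up to homotopy, a
cooriented plane field is the same thing as a nowhere zero vector field $v$.
Two such fields have a \emph{difference class} in $H_1(M;\Z)$, whose double
is dual to the difference of their Euler classes. The homotopy classes whose
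difference class with $v$ vanishes form one orbit of $\pi_3(S^2)=\Z$. We
write them $v+n$. See \cite[\S 4.2]{Ge}.

\begin{theorem}\label{eliashberg} (Eliashberg \cite{E1}, \cite{E2})
Two overtwisted contact structures which are homotopic as plane fields are
isotopic. In a tight contact manifold, a transverse unknot has self-linking
number at most $-1$.\hfill\qed
\end{theorem}

\begin{definition}
A vector field $v$ is \emph{spinning} for the open book $(N,\theta)$ if it is
positively tangent to $N$ and $d\theta(v)>0$ outside $N$. A \emph{braid} is
an oriented link in $M\setminus N$ along which $d\theta>0$.
\end{definition}

Spinning fields form a convex set, which contains the Reeb field of any
adapted contact form. So each of them represents the homotopy class of the
contact structure carried by the open book.

Let $K$ be an oriented link positively tangent to a nowhere zero field $v$.
If $K=\partial S$, the self-linking number $\slk(K,S)$ is minus the Euler
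number of $v^\perp|_S$ relative to the outward section along $K$. In a thin
tube around $K$, let $\partial_\vartheta$ be the field generating the
rotations about $K$. The \emph{Lutz twist} of $v$ along $K$ is the field
$$v^K=\lambda v+\beta\,\partial_\vartheta .$$
Here $\lambda=-1$ near $K$, $\beta\geq0$, $\beta>0$ wherever $\lambda\leq 0$,
and $(\lambda,\beta)=(1,0)$ outside the tube. Its homotopy class does not
depend on these choices or on the sense of rotation. The following is
classical (Lutz; see \cite[\S 4.3]{Ge}).

\begin{lemma}\label{twist}
\begin{enumerate}
\item The difference class of $v^K$ and $v$ is $-[K]$.
\item If $K=\partial S$, then $v^K$ is homotopic to $v+\slk(K,S)$, for a
fixed choice of generator of $\pi_3(S^2)$.
\item If $K=\partial S$, then $-K$ has self-linking number $-\slk(K,S)$ with
respect to $v^K$ and $-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Pontryagin construction describes a field by the link on which it is
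opposite to $v$, together with an isomorphism of the normal bundle of this
link with $v^\perp$. For $v^K$ we get $K$ with its tautological isomorphism.
This gives (1). The obstruction to extending the isomorphism over the bordism
$S$ is $\slk(K,S)$, which gives (2). In the tube, the radial direction stays
in the plane field during the twist. So the relative Euler number over $S$ is
unchanged, and reversing $S$ gives (3).
\end{proof}

Any braid $K$ is positively tangent to some spinning field $v$. By convexity,
the homotopy class of $v^K$ depends only on the isotopy class of $K$ through
braids.

\begin{lemma}\label{negative}
Let $(N,\theta)$ be an open book and $v$ a nowhere zero field tangent to $N$,
with $d\theta(v)$ positive and bounded outside $N$. Let $K$ be the union of
the components of $N$ to which $v$ is negatively tangent, oriented by $v$.
Then $v^K$ can be chosen spinning for $(N,\theta)$.
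\end{lemma}

\begin{proof}
Use $\theta$ as the angular coordinate $\vartheta$, and take $\beta$ large
where $\lambda\leq0$.
\end{proof}

\section{Real Milnor open books and algebraic cycles}\label{obstruction}

\subsection*{A. The boundary and the exceptional curve.}
Fix a good resolution $(\Sigma,E)\to(\cS,0)$ with $E\neq\emptyset$. The
components $E_i$ are smooth and cross normally. We call their intersection
points \emph{nodes}. We identify $\Sigma\setminus E$ with
$\cS^*=\cS\setminus\{0\}$, and shrink $\Sigma$ around $E$ whenever necessary.

The map $H_1(M;\Z)\to H_1(\Sigma;\Z)=H_1(E;\Z)$ is onto. Its kernel is finite
and is generated by the meridians of the $E_i$ \cite{Mu}. Moreover, the
sequence
\begin{equation}\label{seq}
0\to\textstyle\bigoplus_iH_1(E_i)\to H_1(E)\to H_1(\Gamma)\to 0
\end{equation}
is exact with any coefficients. As the intersection form is non-degenerate,
every class of $H^2(\Sigma;\Z)$ restricts to a torsion class on $M$. This
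applies to the Euler class of the canonical bundle $K_\Sigma$, and therefore
to that of the canonical contact structure.

The curve $E_i$, seen as a real algebraic surface, is the set of real points
of $E_i\times\bar E_i$. We use two facts on algebraic classes
\cite[\S\S 11.3, 12.4]{BCR}.

$\bullet$ The image of the fundamental class of a compact nonsingular real
algebraic curve under a regular map to $E_i$ is algebraic.

$\bullet$ A smooth closed curve on $E_i$, not necessarily connected, whose
class modulo 2 is algebraic, can be moved by a small isotopy to a nonsingular
real algebraic curve.

\subsection*{B. The Milnor open book of a real germ.}
Let $f=f_1+if_2:(\cS,0)\to(\C,0)$ be real analytic and submersive on $\cS^*$,
with zeros in $\cS^*$. Let $\rho\geq 0$ be a real analytic function vanishing
only at $0$. For $0<\delta\ll\varepsilon\ll1$, the boundary of
$\{\rho\leq\varepsilon,\ |f|\leq\delta\}$ is isotopic to $M$ in $\cS^*$. On
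it, $\arg f$ defines an open book $(N,\arg f)$, whose isotopy class is
independent of the choices (see \cite[\S 11]{M}, \cite{PS}). This is the
Milnor open book of $f$.

Suppose that outside $f^{-1}(0)$ there is a vector field which increases
$\rho$ and $|f|$ and preserves $\arg f$. Its flow then identifies the Milnor
open book with the one defined by $\arg f$ on the level
$\{\rho=\varepsilon\}$.

\begin{lemma}\label{euler}
If $\xi$ is carried by the Milnor open book of $f$, then
$e(\xi)=e(\ker df)|_M$.
\end{lemma}

\begin{proof}
Outside a tube around $N$, both bundles are isomorphic to the tangent bundle
of the pages. Along the boundary of the tube, consider the section of that
bundle which points towards $N$. It extends without zeros over the tube as a
section of $\ker df$. As a section of $\xi$ it extends with a simple zero
along $N$. So the two Euler classes differ by the dual of $\pm[N]=0$.
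\end{proof}

\subsection*{C. Proof of theorem \ref{main} (1).}
Let $\xi$ be carried by the Milnor open book of $f$. Embed $\cS$ in an affine
space, with coordinates $x_k$ and K\"ahler form $\omega$. On $\Sigma$,
consider the real analytic forms
$$\varphi=df_1\wedge df_2,\qquad \sigma=\varphi^{2,0},\qquad
h=\varphi\wedge\omega .$$
The 4-form $h$ has a sign at each point, since $\Sigma$ is oriented. On
$\cS^*$, the bundle of self-dual 2-forms is $\R\omega\oplus K_\Sigma$, and
the two components of the self-dual part $\varphi^+$ are given by $h$ and
$\sigma$. (The use of $\varphi^+$ for maps from $\R^4$ to $\R^2$ is due to
Rudolph \cite{R}.) As $\varphi$ is decomposable and non-zero, $\varphi^+$
does not vanish. Its orthogonal complement is, up to orientation, the tensor
product of the complex line bundles $\ker df$ and $f^*T\C$. By lemma
\ref{euler}, its Euler class on $M$ is $\pm e(\xi)$.

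By \L ojasiewicz's inequality, $|\sigma|+|h|\geq\rho^{n}$ near $E$ for some
$n$. So we may replace $\sigma$ by
$\sigma+\rho^{n+1}\sum t_{kl}\,dx_k\wedge dx_l$ without changing the homotopy
class of $\varphi^+$. By Sard's theorem, for generic $t_{kl}$ the new section
$\sigma$ is transverse to zero on $\cS^*$. Its zero set in $\cS^*$ is then a
smooth surface $Z$ on which $h\neq0$. For small $\varepsilon$, it meets
$M=\{\rho=\varepsilon\}$ transversally along a link $Z_+\sqcup Z_-$, where
the subscript is the sign of $h$.

The class $[Z_+]+[Z_-]$ is dual to $e(K_\Sigma)|_M$, so it is torsion. The
projection of $\omega$ to $(\varphi^+)^\perp$ vanishes on the same link, with
the orientation of $Z_-$ reversed. So $[Z_+]-[Z_-]$ is dual to $\pm e(\xi)$.
Consequently
\begin{equation}\label{kappa}
\kappa(\xi)=[Z_-]\quad\text{in } H_1(\Sigma;\Z/2)=H_1(E;\Z/2).
\end{equation}

It remains to prove that $[Z_-]$ is algebraic. View $\Sigma$ as the real
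locus of $\Sigma\times\bar\Sigma$. The function $f$ is analytic \emph{at the
singular point}. Therefore $\sigma$, its conjugate $\bar\sigma$, and $h$
extend to holomorphic sections of line bundles on a neighborhood of the whole
of $E\times\bar E$.

Let $S$ be the union of those irreducible components of
$\{\sigma=\bar\sigma=0\}$ which contain points of $Z$ arbitrarily close to
$E$. It is a complex surface, invariant under conjugation and smooth along
$Z$. Take a resolution $\tilde S\to S$ which is compatible with conjugation
and is an isomorphism over $Z$. The preimage of $E\times\bar E$ is compact of
dimension at most one. We may assume that its one-dimensional components
$D_\nu$ are smooth.

The real locus $\tilde S(\R)$ is a smooth surface mapping to $\Sigma$. Apart
from finitely many points, it is the union of $Z$ and of the real loci
$D_\nu(\R)$ of the conjugation-invariant curves $D_\nu$. Let $n_\nu$ be the
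order of vanishing of $h$ along the complex curve $D_\nu$. At all but
finitely many points of $D_\nu(\R)$, the form $h$ changes sign across
$D_\nu(\R)$ if $n_\nu$ is odd, and does not if $n_\nu$ is even. Hence the
closure of $\{h<0,\ 0<\rho\leq\varepsilon\}$ in $\tilde S(\R)$ is a compact
semianalytic 2-chain whose boundary modulo 2 is
$$Z_-+\sum_{n_\nu\ \mathrm{odd}}D_\nu(\R).$$

Each $D_\nu$ is a projective curve, and its map to $E\times\bar E$ is
algebraic by Chow's theorem. If $D_\nu(\R)\neq\emptyset$, the image lies in
some $E_i\times\bar E_i$. So $D_\nu(\R)\to E_i$ is a regular map, and the
class it defines is algebraic. Together with (\ref{kappa}), this proves the
statement.\hfill\qed

\section{Construction of real Milnor open books}\label{construction}

\subsection*{A. An ample function and its rug function.}
Choose a divisor $D=\sum m_iE_i$, with all $m_i>0$, such that $-D$ is very
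ample relative to $\cS$. Sections of $\mathcal O_\Sigma(-D)$ are holomorphic
functions on $\cS$. Choose generating sections $s_0,\dots,s_m$ which embed
$\Sigma$ in $\PP^m$. We take $s_0$ generic. Then
$\mathrm{div}(s_0)=D+C$, where $C$ is a union of disjoint discs meeting $E$
transversally at smooth points (compare \cite[Theorem 4.1]{CNP}). Put
$$\rho=\sum_j|s_j|^2,\qquad \theta=\arg s_0,\qquad
M=\{\rho=\varepsilon\},\qquad N_0=C\cap M .$$
By \cite[Theorem 3.9]{CNP}, for small $\varepsilon$ the pair $(N_0,\theta)$
is an open book carrying the canonical contact structure. From now on,
braids are taken with respect to this open book.

The real and imaginary parts of the functions $s_j\bar s_k/\rho$ embed
$\Sigma$ in some $\R^n$. This embedding induces on each $E_i$ its real
algebraic structure. By a \emph{polynomial} on $\Sigma$ we mean the
restriction of a polynomial on $\R^n$. If $a$ is a polynomial, then $\rho^ka$
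is a real analytic function on $\cS$ for large $k$.

\subsection*{B. Ribbons.}
Consider smooth functions $a:\Sigma\to\C$ and $b:\Sigma\to\R$, and put
$Z=a^{-1}(0)$. We impose the following conditions.

\smallskip
\noindent (R1) The function $a$ is a submersion along $Z$, and
$Z\cap C=\emptyset$.

\noindent (R2) The set $Z\cap E$ is the disjoint union of a finite set and a
curve $c=\bigcup c_i$, called the \emph{core}. The finite set consists of
smooth points of $E$ at which $Z$ is transverse to $E$ and $b\neq0$. Each
$c_i\subset E_i$ is a smooth closed curve, possibly empty or disconnected,
along which $TZ\cap TE_i=Tc_i$. A node on $c$ belongs to two of the $c_i$.

\noindent (R3) Along $c$, the function $b|_Z$ is a reduced equation of $c$.
\smallskip

These conditions give convenient charts. Near a smooth point of $E$ lying on
$c$, take holomorphic coordinates $(\zeta,z)$ with $s_0=z^{m_i}$. Parametrize
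$Z$ by $(\phi,y)\mapsto(\zeta(\phi,y),\,y\,u(\phi,y))$, where $c=\{y=0\}$ and
$u\neq0$. The formula
$$(\phi,x,w)\longmapsto\big(\zeta(\phi,\re w)+ix\,\partial_\phi\zeta(\phi,0),\
w\,u(\phi,\re w)\big)$$
defines a smooth chart with values $(\phi,x,w)\in\R^2\times\C$, in which
\begin{equation}\label{chart1}
Z=\{x=\im w=0\},\qquad s_0=w^{m_i}\,U(\phi,\re w),\qquad U\neq0 .
\end{equation}
Near a node on $c$, write $s_0=z_1^{m_1}z_2^{m_2}$ and parametrize $Z$ by
$z_j=y_ju_j(y_1,y_2)$, with $u_j\neq0$. Putting $z_j=w_ju_j(\re w_1,\re w_2)$
gives a smooth chart $(w_1,w_2)\in\C^2$, in which
\begin{equation}\label{chart2}
Z=\R^2,\qquad s_0=w_1^{m_1}w_2^{m_2}\,U(\re w_1,\re w_2),\qquad U\neq0 .
\end{equation}
In particular, $\theta$ modulo $\pi$ extends to a smooth function
$\psi=\arg U$ on a neighborhood of $c$ in $Z$. Our last condition is:

\smallskip
\noindent (R4) Away from the nodes, $\psi|_c$ has no critical point. At each
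node on $c$, the parametrization can be chosen so that
$\psi=\psi(0)+y_2^2-y_1^2+O(|y|^3)$.
\smallskip

\begin{definition}
A pair $(a,b)$ satisfying (R1)--(R4) is a \emph{ribbon}. Its \emph{link} is
$Z\cap\{b>0\}\cap M$. A finite family of ribbons is \emph{transverse} if any
two of the surfaces $Z_j$ are transverse at their common points on $E$. The
link of the family is the union of the links of its members.
\end{definition}

We will see in lemma \ref{fields} that $\theta$ has no critical point on the
link, so the link is a braid for a unique orientation. Orient the core by
increasing $\psi$. At a node, two arcs of $c$ enter on one component of $E$
and two arcs leave on the other, so $c$ is a cycle. By (R3), the link runs
once along each arc of $c$. It also contains a positive meridian for each
isolated point of $Z\cap E$ where $b>0$. Its class in $H_1(E;\Z)$ is
therefore $[c]$.

\begin{lemma}\label{approx}
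Suppose that each $c_i$ is a nonsingular real algebraic curve. Then the
ribbon $(a,b)$ can be approximated, in the $C^\infty$ topology near $E$, by
ribbons of polynomials with the same oriented core.
\end{lemma}

\begin{proof}
Let $F_\nu$ be generators of the ideal of polynomials on $\R^n$ vanishing on
$c$. Locally, $c$ is empty, a nonsingular arc, or a union of two nonsingular
arcs with distinct tangents. In each case the $F_\nu$ generate the ideal of
smooth germs vanishing on $c$. By a partition of unity,
$a=\sum\alpha_\nu F_\nu$ and $b=\sum\beta_\nu F_\nu$ with smooth
coefficients. Approximate the coefficients by polynomials having the same
4-jets at the nodes.

The new functions vanish on $c$. Among such functions, (R1)--(R3) are open
conditions. The 2-jet of $\psi$ at a node is unchanged, because it depends
only on the 3-jet of $Z$. As $\psi|_{c_i}$ changes little in the $C^2$
topology, (R4) is preserved as well.
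\end{proof}

\begin{proposition}\label{classes}
Let $A\in H_1(M;\Z)$ be a class whose image in $H_1(E;\Z/2)$ is algebraic.
Then $A$ is the class of the link of a transverse family of polynomial
ribbons.
\end{proposition}

\begin{proof}
We begin with a general remark. Suppose given a germ of \emph{oriented}
surface $Z$ along a curve $c$, missing $C$ and satisfying the conditions on
the core in (R2) and (R4). Its normal bundle is an oriented plane bundle over
a graph, hence trivial. So $Z$ has a submersive equation $a$ near $c$.

Each arc of $c$ has two sides in $Z$. On exactly one of them, the boundary
orientation of a thin neighborhood of $c$ agrees with the orientation of the
arc. At a node, these sides fill two opposite quadrants of the plane
$(y_1,y_2)$. So there is a function $b$ satisfying (R3) and positive on these
sides.

Now extend $a$ to $\Sigma$ so that its other zeros on $E$ are non-degenerate
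and lie at general points. Extend $b$ so that it is negative at those zeros.
The result is a ribbon with core $c$. We apply this to two kinds of cores.

\emph{Curves on one component.} Let $B\in H_1(E_i;\Z)$ have algebraic
reduction modulo 2. Represent $B$ by an embedded oriented curve avoiding $C$
and the nodes. After a small isotopy, this is a nonsingular algebraic curve
$c$. Choose a nowhere zero section of the normal bundle of $E_i$ along $c$
which turns fast enough in the positive sense. It sweeps out a union $Z$ of
annuli, and $\psi$ increases along $c$.

\emph{Doubled cycles.} Take a simple oriented cycle of $\Gamma$, with
vertices $E_1,\dots,E_l$ and nodes $q_i\in E_i\cap E_{i+1}$, the indices
being taken modulo $l$. Let $c_i$ be the boundary of a disc in $E_i$, passing
through $q_{i-1}$ and $q_i$ and avoiding $C$ and the other nodes. We may take
$c_i$ nonsingular algebraic, by approximating a smooth equation with a
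polynomial vanishing at these two points. Orient \emph{both} arcs of $c_i$
from $q_{i-1}$ to $q_i$. Then $[c]$ is twice a class lifting the given cycle.

At a node, let $z_1=\gamma_1(y_1)$ parametrize the incoming curve and
$z_2=\gamma_2(y_2)$ the outgoing one. Define $Z$ there by
$$z_1=\gamma_1(y_1)\,e^{i\psi_1(y_2)},\qquad
z_2=\gamma_2(y_2)\,e^{i\psi_2(y_1)},\qquad \psi_1(0)=\psi_2(0)=0 .$$
The functions $\psi_1,\psi_2$ can be chosen so that
$\psi=\psi(0)+y_2^2-y_1^2$. Orient these patches, and join them by bands
along the arcs of $c$. Give each band enough positive half-turns to make
$\psi$ increasing. Choose the parity of the number of half-turns so that the
orientations of the patches extend over the band.

\smallskip
We can now represent $A$. By (\ref{seq}) and the hypothesis, its image in
$H_1(\Gamma;\Z)$ is even. So this image is a sum of doubled simple cycles.
Subtract the corresponding cores from the image of $A$ in $H_1(E;\Z)$. What
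remains is a sum of classes $B_i\in H_1(E_i;\Z)$ with algebraic reductions.
We thus have ribbons whose links add up to $A$ modulo torsion.

The torsion subgroup is finite, so each of its elements is a sum of positive
meridians. A positive meridian of $E_i$ is the link of a ribbon with empty
core. Indeed, let $a|_E$ have just two zeros, of opposite indices and both on
$E_i$, and let $b$ be positive at exactly one of them.

Choose the cores in general position, with distinct tangent lines at common
nodes. At their other crossing points, choose the bands with distinct normal
directions. Place the isolated points of each ribbon away from the other
ribbons. The family is then transverse, and it remains so after lemma
\ref{approx} is applied to each member.
\end{proof}

\subsection*{C. The germ associated with a family of ribbons.}
Fix a transverse family of ribbons $(a_j,b_j)$. All estimates below are
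uniform on a neighborhood of $E$, with $E$ removed. Lengths are measured with
a smooth metric on $\Sigma$.

\begin{lemma}\label{fields}
There are vector fields $V,V'$ on $\Sigma\setminus E$ such that:
\begin{enumerate}
\item[(a)] $V\rho=0$ and $V'\rho=\rho$;
\item[(b)] $Vs_0$ and $V's_0$ are $O(|s_0|)$, and $V$ is positively tangent
to $N_0$; outside $C$, we have $V\theta\gtrsim\rho^{1/2}$ and
$V'\theta=O(V\theta)$;
\item[(c)] for every $j$, $Va_j$ and $V'a_j$ are $O(|a_j|)$, while $Vb_j$ and
$V'b_j$ are $O(|a_j|+|b_j|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are pointwise and convex. So it suffices to construct the
fields on the members of a finite open cover.

Let $q\in E$. Near $q$, let $\delta$ be the distance to $E$ if $q$ is a
smooth point of $E$, and the distance to $q$ if $q$ is a node. By
transversality there is $\eta>0$ such that, at each point near $q$, at most
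one $j$ satisfies $|a_j|<\eta\delta$. All our fields will have length
$O(\delta)$. So (c) is automatic for those $j$ with $|a_j|\geq\eta\delta/2$.

On the region where all $|a_j|>\eta\delta/2$, write $s_0$ as $z^{m_i}$,
$\zeta z^{m_i}$ or $z^{m_1}\zeta^{m_2}$ in holomorphic coordinates. Let $V$
generate the rotations of $z$, and $V'$ its dilations. It remains to treat
the region $|a_j|<\eta\delta$ for each $j$ with $q\in Z_j$.

If $q$ is an isolated point of $Z_j\cap E$, use the same fields in the
coordinates $(a_j,z)$.

If $q$ is a smooth point of $E$ on the core, use the chart (\ref{chart1}),
with $\partial_\phi\psi>0$. Let $V=|w|\,\partial_\phi$, and let $V'$ generate
the dilations of $w$. Then
$$V\theta\gtrsim|w|\gtrsim\rho^{1/2},\qquad V'\theta=O(|w|).$$

If $q$ is a node, use the chart (\ref{chart2}). Write
$w_k=r_ke^{i\vartheta_k}$ and $y_k=\re w_k$, and put
$$V=m_1r_2\partial_{r_2}-m_2r_1\partial_{r_1}
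+(\im w_1)^2\partial_{\vartheta_1}+(\im w_2)^2\partial_{\vartheta_2},\qquad
V'=r_1\partial_{r_1}.$$
By (R4), we have $V'\theta=O(|w|^2)$ and
$$V\theta=2m_2y_1^2+2m_1y_2^2+m_1(\im w_1)^2+m_2(\im w_2)^2+O(|w|^3)
\gtrsim|w|^2\gtrsim\rho^{1/2}.$$

In the last two cases, the fields are bounded multiples of smooth fields
tangent to $Z_j$ and to the core. With (R3), this gives (c) for the index
$j$.

In all cases, $V'\log\rho$ tends to a positive constant at $q$, and
$V\log\rho=O(\delta)$. To obtain (a), rescale $V'$, and subtract from $V$ a
multiple $O(\delta)$ of $V'$. This multiplies $V\theta$ by $1+O(\delta)$, so
(b) and (c) persist.
\end{proof}

\begin{theorem}\label{germ}
Let $(a_j,b_j)$ be a transverse family of polynomial ribbons, with link $K$.
For $k$ large enough,
$$f=s_0\,\rho^k\prod_jg_j,\qquad\text{where}\quad
g_j=|a_j|^2-b_j\rho^6+i\rho^5\re a_j ,$$
is a real analytic germ on $\cS$ which is submersive on $\cS^*$. Its Milnor
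open book is defined by $\arg f$ on $M$. Its binding is
$N_0\cup K'\cup(-K'')$, where $K'$ and $K''$ are braids parallel to $K$.
There is a spinning field $V$ for $(N_0,\theta)$, tangent to $K'\cup K''$,
such that $V^{K''}$ is spinning for the open book of $f$.
\end{theorem}

\begin{proof}
Put $g=\prod g_j$. The main step is to modify the fields of lemma
\ref{fields} so that (a) and (b) still hold and, for $W\in\{V,V'\}$,
\begin{equation}\label{goal}
W\log|g|=O(1),\qquad W\arg g=O(\rho^{3/2})\qquad\text{where } g\neq0 .
\end{equation}

Where $|a_j|\geq\rho^2/2$, we have $g_j=|a_j|^2(1+O(\rho^2))$. By (a) and
(c), the derivatives of the error term along $V$ and $V'$ are also
$O(\rho^2)$. So $g_j$ has no zeros there and satisfies (\ref{goal}).

Now work in the \emph{thin region} $|a_j|<\rho^2$. The charts (\ref{chart1})
and (\ref{chart2}), and the transversality of the family, show that there
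\begin{equation}\label{thin}
|b_j|\gtrsim\rho^{1/2},\qquad |a_l|\gtrsim\rho^{1/2}\ \ (l\neq j),\qquad
|d\log\rho|+|d\log s_0|=O(\rho^{-1/2}).
\end{equation}
In particular the thin regions are disjoint. Drop the index $j$ from $a_j$
and $b_j$, and put
$$\tau=|b|^{1/2}\rho^3,\qquad u=a/\tau,\qquad
\mu=\rho^5/\tau=O(\rho^{7/4}).$$
Then
$$g_j=\tau^2(P+i\mu Q),\qquad\text{where}\quad
P=|u|^2-\operatorname{sign}b,\quad Q=\re u .$$
By (c) and (\ref{thin}), $W\log\tau$ and $W\log\mu$ are bounded.

Define a vector field $Y$ on the $u$-plane as follows. If $b<0$, let $Y=0$.
If $b>0$, note that $Q\,dP-P\,dQ$ is the scalar product with $u^2+1$, and
that $|u^2+1|^2=P^2+4Q^2$. Put
$$Y=\frac{PQ}{P^2+4Q^2}\,(u^2+1),\qquad
\chi=\frac{2Q^2(P+2)}{P^2+4Q^2}.$$
The field $Y$ extends continuously by $0$ at $u=\pm i$, and $|Y|\leq|u|$. The
function $\chi$ is bounded, because $Q^2\leq P+1$. A direct computation gives
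\begin{equation}\label{Y}
dP(Y)=\chi P,\qquad dQ(Y)=(\chi-1)Q .
\end{equation}

We replace $W$ by $\tilde W=W+\nu$, with $\nu$ orthogonal to $\ker da$ and
determined by the condition $\tilde Wu=Y\cdot\tilde W\log\mu$. Equivalently,
\begin{equation}\label{linear}
\tilde Wa=a\,\tilde W\log\tau+\tau Y\,\tilde W\log\mu .
\end{equation}
This is a linear equation for $\nu$. By (\ref{thin}), the terms of the right
side which contain $\nu$ are $O(\rho^{3/2}|\nu|)$. The terms without $\nu$,
on both sides, are $O(|a|)$. Since $a$ is a submersion, there is a unique
solution, and $|\nu|=O(|a|)=O(\rho^2)$. So passing from $W$ to $\tilde W$
changes the logarithmic derivatives of $s_0$, $\rho$, $b$ and the $g_l$ with
$l\neq j$ by $O(\rho^{3/2})$.

If $b>0$, then (\ref{Y}) gives
$$\tilde W(P+i\mu Q)=(\chi\,\tilde W\log\mu)\,(P+i\mu Q).$$
Thus $\tilde W\log g_j$ is real and bounded. If $b<0$, then $\tilde Wu=0$ and
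$|Q|\leq P$. Thus $\tilde W\log(P+i\mu Q)=O(\mu)$. In both cases (\ref{goal})
holds.

Glue the new fields to the old ones over the regions
$\rho^2/2<|a_j|<\rho^2$. Then restore (a) by a linear substitution which
differs from the identity by $O(\rho^{3/2})$. As
$V\theta\gtrsim\rho^{1/2}$, condition (b) survives. This completes the main
step.

Outside $f^{-1}(0)$ we now have, with constants independent of $k$,
\begin{gather*}
V\arg f=V\theta+O(\rho^{3/2})\geq\tfrac12V\theta>0,\qquad
V'\arg f=O(V\theta),\\
V\log|f|=O(1),\qquad V'\log|f|=k+O(1).
\end{gather*}
Hence the field $V''=V'-(V'\arg f/V\arg f)\,V$ satisfies
$$V''\arg f=0,\qquad V''\rho=\rho,\qquad V''\log|f|=k+O(1).$$
Take $k$ so large that the last quantity is positive and $f$ is analytic on
$\cS$. Then $df(V)$ and $df(V'')$ are independent. So $f$ is a submersion
outside its zero set.

The zeros of $f$ in $\cS^*$ are the points of $C$, and the points of the thin
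regions where $b>0$ and $u=\pm i$. In a thin region, $u$ is a submersion by
(\ref{thin}). At $u=\pm i$, the form $dP\wedge dQ$ is non-zero, with opposite
signs at the two points. So $f$ is a submersion along all of its zeros in
$\cS^*$. The fields $V$ and $V'$ are tangent to the zero set, which is
therefore transverse to $M$. It follows that $\arg f$ defines an open book on
$M$ (see \cite[Lemma 2.2]{CNP}). The field $V''$ identifies it with the
Milnor open book of $f$.

Finally, solve (\ref{linear}) with $Y=0$. The solutions show that $u$ fibres
a tubular neighborhood $\{|u|\leq1\}$ of $K$ in $M$, and that the fibres are
braids. Along each component of $K$, the two fibres $u=\pm i$ are components
of the binding of $f$. One of them is oriented by $V$ and the other by $-V$.
These form $K'$ and $K''$, respectively. The derivative $V\arg f$ is positive
and bounded near them, so lemma \ref{negative} gives the last assertion.
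\end{proof}

\subsection*{D. Proof of theorem \ref{main} (2).}
Let $\xi$ be overtwisted, with $\kappa(\xi)$ algebraic. Let $v$ be spinning
for $(N_0,\theta)$, and let $-A$ be the difference class of $\xi$ and $v$.
Since the Euler class of $v$ is torsion, the image of $A$ in $H_1(E;\Z/2)$ is
$\kappa(\xi)$. By proposition \ref{classes}, there is a transverse family of
polynomial ribbons whose link $K_1$ has class $A$. By lemma \ref{twist} (1),
$\xi$ is homotopic to $v^{K_1}+p$ for some $p\in\Z$. We correct $p$ with two
more kinds of ribbons, chosen transverse to the previous ones.

First, add a ribbon with empty core whose link $K_2$ consists of $n$
meridians close to each component of $N_0$. Thus $K_2$ is a union of $n$
parallel copies of $N_0$, and is null-homologous. Two of these copies have
linking number $\ell>0$, because a braid meets a page positively. Compute the
self-linking number of $K_2$ for the field $v^{K_1}$, using a Seifert surface
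homologous to $n$ pages. The linking of distinct copies contributes
$n(n-1)\ell$, and all other contributions are linear in $n$. So this number
is
$$q(n)=\ell n^2+O(n).$$
Fix $n$ with $q(n)>p$, and put $r=q(n)-p\geq1$.

Second, take coordinates with $s_0=\zeta z^{m_i}$ near a point of $C\cap E$.
Add $r$ ribbons whose cores are close to very small disjoint circles
$|\zeta|=\mathrm{const}$ in $E_i$. Sweep them out in distinct constant
directions of the $z$-plane. Then $\psi$ is close to
$\arg\zeta+\mathrm{const}$, so (R4) holds. The link $K_3$ of these ribbons
consists of $r$ meridian circles of $N_0$. They bound disjoint discs which
miss $K_1\cup K_2$, and each has self-linking number $-1$.

Put $K=K_1\cup K_2\cup K_3$. By lemma \ref{twist} (2),
$$v^K\simeq v^{K_1}+q(n)-r=v^{K_1}+p .$$
Let $f$ be the germ given by theorem \ref{germ}, and let $\xi_f$ be the
contact structure carried by its Milnor open book. Then $\xi_f$ is homotopic
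to $v^K$, hence to $\xi$.

Consider a component of $K''$ parallel to a circle of $K_3$. It bounds a disc
which misses the rest of $K''$, and its self-linking number for $V$ is $-1$.
With the opposite orientation it belongs to the binding of $f$, so it is a
transverse unknot for $\xi_f$. The field $V^{K''}$ is homotopic to a Reeb
field of $\xi_f$ through fields tangent to the binding. By lemma \ref{twist}
(3), this unknot therefore has self-linking number $+1$. By theorem
\ref{eliashberg}, $\xi_f$ is overtwisted and isotopic to $\xi$.\hfill\qed

\section{Varying the Milnor filling}\label{fillings}

The algebraic classes on a complex curve have been studied by Huisman
\cite{H} and by Bochnak and Kucharz \cite{BK}. We need only the following
facts, whose proofs we include for convenience.

\begin{lemma}\label{curves}
Let $F$ be a closed oriented surface of genus $g\geq1$.
\begin{enumerate}
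\item Each class in $H_1(F;\Z/2)$ is algebraic for some complex structure on
$F$.
\item For a very general complex structure, only the zero class is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero class is represented by a non-separating simple closed curve.
Such a curve is the fixed set of an orientation-reversing involution of $F$.
Choose a complex structure for which this involution is antiholomorphic. The
fixed set is then a real algebraic curve.

(2) Let $J$ be the complex structure on $H_1(F;\R)$ defining the Jacobian.
Fix a non-zero integral endomorphism $\alpha$ of $H_1(F)$. The condition
$\alpha J=-J\alpha$ defines a real analytic subset of Teichm\"uller space. We
claim that this subset is proper.

Otherwise $\alpha$ anticommutes with all conjugates of $J$ under
$\mathrm{Sp}(2g,\Z)$. This group is Zariski dense, so these conjugates span
the simple Lie algebra $\mathfrak{sp}(2g,\R)$. An endomorphism which
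anticommutes with two elements commutes with their bracket. So $\alpha$ both
commutes and anticommutes with $J$, and $\alpha=0$. This proves the claim.

Outside countably many proper analytic subsets, there is thus no non-zero
homomorphism from the Jacobian of $F$ to that of $\bar F$. Then
$\mathrm{Pic}(F\times\bar F)=\mathrm{Pic}(F)\times\mathrm{Pic}(\bar F)$.
Every real divisor on $F\times\bar F$ therefore differs from one of the form
$G\times\bar F+F\times\bar G$ by the divisor of a real rational function.
Divisors of that form have finitely many real points, and the real part of a
principal divisor is null-homologous modulo 2.
\end{proof}

\begin{proof}[Proof of corollary \ref{top}]
By Neumann \cite{N}, the oriented manifold $M$ determines the weighted graph
$\Gamma$ of the minimal good resolution of any filling. The corresponding
plumbing structure is unique up to isotopy (see also \cite{P}). So the
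conditions in the statement are invariant under orientation-preserving
diffeomorphisms. Conversely, any choice of complex structures on the surfaces
$E_i$ occurs for some filling: plumb holomorphic disc bundles, and contract
their zero sections by Grauert's theorem \cite{Gr}.

We have $H_2(M;\Z)\simeq H^1(M;\Z)\simeq H^1(E;\Z)$. Under these
isomorphisms, the plumbing tori span the subgroup $H^1(\Gamma;\Z)$. So the
congruences in (2) say that $\kappa(\xi)=0$. Those in (1) say that
$\kappa(\xi)$ has zero image in $H_1(\Gamma;\Z/2)$, that is, that it lies in
$\bigoplus_iH_1(E_i;\Z/2)$. Both statements now follow from theorem
\ref{main} and lemma \ref{curves}.

Finally, every homotopy class of plane fields contains an overtwisted
structure \cite{E1}. So $\kappa$ takes all values in $H_1(E;\Z/2)$ on
overtwisted structures. Hence (1) holds for all of them exactly when
$H_1(\Gamma;\Z/2)=0$, and (2) holds for all of them exactly when
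$H_1(E;\Z/2)=0$.
\end{proof}

\begin{example}\label{cubic}
Let $\cS$ be the cone over a smooth plane cubic $E$. Then $M$ is the circle
bundle of Euler number $-3$ over the torus, and $H_1(E;\Z/2)$ has four
elements.

If $E$ is very general, an overtwisted structure is realized on $\cS$ only
when $\kappa(\xi)=0$. The Fermat cubic, on the other hand, is
$\C/\Z[e^{2\pi i/3}]$. The fixed set of complex conjugation on this torus is
the single circle $\R/\Z$. This circle and its image under multiplication by
$e^{2\pi i/3}$ generate $H_1(E;\Z/2)$. So every overtwisted structure on $M$
is realized on $x^3+y^3+z^3=0$.
\end{example}

\section{Concluding remarks}\label{remarks}

By Giroux and Goodman \cite{GG}, two open books become isotopic after
plumbing Hopf bands of both signs if and only if the difference class of
their plane fields vanishes. Theorem \ref{main} therefore also solves the
stable form of the realization problem. An open book of $M$ has a common
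stabilization with a real Milnor open book of $\cS$ if and only if the class
$\kappa$ of the contact structure it carries is algebraic. We have not proved
that the open book itself is realized under this condition.

\smallskip
\textbf{Question 1} Is every open book with algebraic class $\kappa$ a real
Milnor open book of $\cS$?
\smallskip

The group $H_2(M;\Z)$ is generated by embedded tori. So a tight structure has
torsion Euler class, by the inequality of \cite{E2} for closed surfaces, and
our obstruction vanishes for it. Our construction, however, is based on Lutz
twists and does not reach the tight structures other than the canonical one.

\smallskip
\textbf{Question 2} Is every tight contact structure on $M$ realized on every
Milnor filling?

\end{document}
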